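\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the Alexander--Wermer linking theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A smooth closed plane curve is the boundary of the regions into which it cuts the plane, provided that each region is weighted by the winding number of the curve about its points. This is Green's formula. We shall see that the same recipe works on the polynomial hull of a curve in $\C^n$, and that it leads to a short proof of the theorem of Alexander and Wermer \cite{AW} on boundaries of positive holomorphic chains.

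Throughout, $M$ is a smooth compact oriented submanifold of $\C^n$, not necessarily connected, of real dimension $2p-1$, where $1\le p\le n$. A \emph{holomorphic $p$-chain} in $\C^n\setminus M$ is a locally finite sum $T=\sum n_j[V_j]$, where the $V_j$ are distinct irreducible $p$-dimensional subvarieties of $\C^n\setminus M$ and the $n_j$ are nonzero integers. It is \emph{positive} if every $n_j>0$. We say that $M$ \emph{bounds} $T$ if $T$ has bounded support and finite mass and $bT=[M]$ as currents in $\C^n$. Call an algebraic subvariety $A\subseteq\C^n$ \emph{admissible} if it has pure dimension $n-p$ and does not meet $M$. The \emph{linking condition} is that
\[
\link(M,A)\ge 0\quad\text{for all admissible }A .
\]
Finally, $M$ is \emph{maximally complex} if $T_xM\cap iT_xM$ has complex dimension $p-1$ for every $x\in M$.

\begin{theorem}[Alexander--Wermer]\label{main}
The manifold $M$ satisfies the linking condition if and only if it bounds a positive holomorphic $p$-chain $T$. In that case $T$ is unique and $M$ is maximally complex.
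\end{theorem}

\begin{theorem}[Alexander--Wermer]\label{support}
Let $M$ bound the positive holomorphic $p$-chain $T$. A point $x\in\C^n\setminus M$ lies in $\supp T$ if and only if $\link(M,A)>0$ for every admissible $A$ through $x$.
\end{theorem}

Together these contain the general result of \cite{AW}, Theorem~5 there, and the four theorems that precede it. The heart of the matter is the case of curves. If $\gamma$ is a smooth compact oriented $1$-manifold in $\C^n$ and $\phi$ is a continuous complex function without zeros on $\gamma$, we write $\wind(\phi)$ for the winding number of $\phi(\gamma)$ about $0$. We say that $\gamma$ satisfies the \emph{winding condition} if $\wind(P)\ge0$ for each polynomial $P$ without zeros on $\gamma$, and the \emph{moment condition} if $\int_\gamma\alpha=0$ for each holomorphic $1$-form $\alpha$ on $\C^n$.

\begin{theorem}\label{curves}
If $\gamma$ satisfies the winding condition, then $\gamma$ bounds a positive holomorphic $1$-chain. In particular it satisfies the moment condition.
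\end{theorem}

In \cite{AW} (see also \cite{W2}) this is the longest step. That proof uses Lawrence's theorem \cite{L} on the area and boundary of the hull $\hat\gamma$, and the regularity of $\hat\gamma$ at almost all boundary points. It goes on to a case analysis in the relative homology of an exhaustion of $\hat\gamma$ and a limit of flat currents, and it ends with the Harvey--Lawson theorem for curves. Harvey and Lawson \cite{HL2} gave a shorter proof, valid for a wider class of $1$-cycles. They obtain a positive current from the Hahn--Banach theorem and place it on $\hat\gamma$ by a result of Duval and Sibony \cite{DS}. They then identify it by means of a structure theorem for $dd^c$-closed currents, a $\dbar$-equation, and the fact that a variety in $\C^n\setminus\gamma$ has finite area near $\gamma$ and a boundary made of components of $\gamma$.

Here the chain is simply written down. Its multiplicity at a regular point $x$ of $\hat\gamma\setminus\gamma$ is the winding number of a holomorphic function whose only zero on $\hat\gamma$ is a simple zero at $x$. With these weights the argument principle holds for smooth functions, holomorphic or not. Integrating it over the values of the function gives both the finiteness of the mass and Stokes' formula. Nothing needs to be known about the way $\hat\gamma$ approaches $\gamma$.

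The passage to higher dimensions rests on the following statement.

\begin{theorem}\label{slices}
Let $p\ge2$. Suppose that, for each polynomial map $F:\C^n\to\C^{p-1}$ and almost every $\lambda\in\C^{p-1}$, the curve $M\cap F^{-1}(\lambda)$ satisfies the moment condition. Then $M$ is maximally complex.
\end{theorem}

Stronger statements, which need only linear slices, are known; see \cite{D} and statement II in the introduction of \cite{AW}. The argument of \cite{AW} applies the Fourier transform in $\C^3$, projects to $\C^3$, and then inducts on $p$; a similar scheme is followed in \cite{HL3}. The linking condition gives us nonlinear slices at no cost, and with these one polarization treats all $n$ and $p$ at once.

Apart from textbook material we rely on four results, all of which are also used in \cite{AW}. They are Stolzenberg's theorem on hulls of curves, the solution of the second Cousin problem near a polynomially convex set in $\C^2$, the Arens--Royden theorem and, for $p\ge2$ only, the Harvey--Lawson theorem. Each is stated below. No result of \cite{AW} or \cite{HL2} is assumed. The use of slices and of the Arens--Royden theorem comes from \cite{AW}, as does the construction in Lemma~\ref{onezero}. Section~1 contains the preliminaries, Sections~2 and~3 prove Theorems~\ref{curves} and~\ref{slices}, and Section~4 deduces Theorems~\ref{main} and~\ref{support}.

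\section{Preliminaries}

\subsection*{A. Linking}
By definition, $\link(M,A)$ is the intersection number $\#(\Sigma,A)$, where $\Sigma$ is any compact smooth $2p$-chain in general position with $b\Sigma=M$.

Let $T=\sum n_j[V_j]$ be a holomorphic $p$-chain in $\C^n\setminus M$ with bounded support, and let $A$ be admissible. The set $A\cap\bigcup V_j$ is compact and analytic, hence finite. Put
\[
T\cdot A=\sum n_j\,\#(V_j,A),
\]
where $\#(V_j,A)$ is the sum of the local intersection multiplicities. These are positive \cite[Ch.~0, \S4]{GH}, so $\#(V_j,A)\ge0$, with equality only when $V_j$ misses $A$. We need the standard fact that
\begin{equation}\label{link}
\link(M,A)=T\cdot A\qquad\text{if $M$ bounds $T$.}
\end{equation}
To see it, average the currents $[A+t]$ over small $t\in\C^n$ with a smooth weight of total mass one. The result is a smooth closed $2p$-form on $\C^n$, which we write as $d\omega$. Small translations of $A$ change neither side of \eqref{link}, so the two sides are $\int_\Sigma d\omega$ and $T(d\omega)$. Both equal $\int_M\omega$.

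If $F:\C^n\to\C^{p-1}$ is a polynomial map and $\lambda$ is a regular value of $F|M$, then $M\cap F^{-1}(\lambda)$ is a smooth compact $1$-manifold, possibly empty. We give it the usual orientation of a fibre. When $p=1$ it is $M$ itself.

\begin{lemma}\label{winding}
If $M$ satisfies the linking condition, then each such curve $\gamma=M\cap F^{-1}(\lambda)$ satisfies the winding condition.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial without zeros on $\gamma$. The map $G=(F-\lambda,P):\C^n\to\C^p$ has no zeros on $M$. The map $G/|G|:M\to S^{2p-1}$ is transverse to the circle $\{0\}\times S^1$. The preimage of that circle is $\gamma$, on which the map is $(0,P/|P|)$. So the degree of $G/|G|$ is $\wind(P)$.

Now take a regular value $c$ of $G$ on $\C^n$ with $|c|<\min_M|G|$. The same degree counts, with signs, the solutions of $G=c$ on $\Sigma$. Thus it equals $\link(M,A)$ for $A=G^{-1}(c)$. Since $A$ is admissible or empty, the degree is nonnegative.
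\end{proof}

\subsection*{B. Polynomial hulls of curves}
We write $\hat K$ for the polynomially convex hull of a compact set $K$. We use the following two facts.

\begin{itemize}
\item[(S)] If $K\subset\C^n$ is a finite union of $C^1$ images of compact intervals, then $\hat K\setminus K$ is empty or is an analytic subvariety of $\C^n\setminus K$ of pure dimension one. This is Stolzenberg's extension \cite{St} of Wermer's theorem \cite{W1}.
\item[(C)] A compact polynomially convex set in $\C^2$ has a basis of Stein neighborhoods $\Omega$ with $H^2(\Omega,\Z)=0$. On such an $\Omega$ every second Cousin problem has a solution. See \cite{AN}, \cite[Ch.~2]{Sto} and \cite[\S5.5]{Ho}.
\end{itemize}

In (C) one takes for $\Omega$ a regular sublevel set of a strictly plurisubharmonic Morse exhaustion function of $\C^2$. All critical points have index at most $2$, so $H^2(\Omega,\Z)\cong H^3(\C^2,\Omega;\Z)=0$.

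The next lemma is a weaker form of \cite[Lemma~1.5]{AW}, with a note on the order of the zero added.

\begin{lemma}\label{onezero}
Let $\gamma$ be a smooth compact $1$-manifold in $\C^n$ and let $x\in\hat\gamma\setminus\gamma$. There is a function $h$, holomorphic near $\hat\gamma$, whose only zero on $\hat\gamma$ is $x$. If $x$ is a regular point of $\hat\gamma\setminus\gamma$, then $h$ can be chosen so that its restriction to $\hat\gamma\setminus\gamma$ has a simple zero at $x$.
\end{lemma}

\begin{proof}
Assume that $x=0$. Almost every linear function $f$ has no zero on $\gamma$ and, if $0$ is a regular point, is nonzero on the tangent line to $\hat\gamma$ there. Fix such an $f$. By (S), the set $\hat\gamma\cap\{f=0\}$ is compact and analytic, hence finite. Choose a linear function $g$ which vanishes at no point of this set except $0$. Put $\pi=(f,g)$, and let $Y\subset\C^2$ be the polynomial hull of $\pi(\gamma)$. Then $\pi(\hat\gamma)\subseteq Y$, and $0$ is the only point of $\hat\gamma$ that $\pi$ sends to $0$.

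The line $\ell=\{\zeta_1=0\}$ in $\C^2$ misses $\pi(\gamma)$, so by (S) again it meets $Y$ in a finite set. Take an open ball $B$ about $0$ with $\bar B\cap\ell\cap Y=\{0\}$. The function $\zeta_1$ on $B$ and the function $1$ on $\C^2\setminus(\bar B\cap\ell)$ are data for a second Cousin problem on a neighborhood of $Y$. By (C) there is a function $H$, holomorphic near $Y$, which has no zeros on $Y\setminus\{0\}$ and is $\zeta_1$ times a unit near $0$. Let $h=H\circ\pi$.
\end{proof}

\begin{lemma}\label{separate}
Let $W$ be a bounded subvariety of $\C^n\setminus M$ of pure dimension $p$, possibly empty, and let $x\notin M\cup W$. Then some admissible $A$ passes through $x$ and misses $W$.
\end{lemma}

\begin{proof}
Since $x\notin M$, Sard's theorem shows that almost every complex affine subspace $L$ of codimension $p-1$ through $x$ is transverse to $M$. Fix one, and put $\gamma=L\cap M$ and $S=L\cap(M\cup W)$. The set $S$ is compact, and $S\setminus\gamma$ is an analytic set of dimension at least one at each of its points. By the maximum principle, $S\subseteq\hat\gamma$. If $\gamma$ is empty, so is $S$, and any hyperplane of $L$ through $x$ will serve as $A$.

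Suppose that $\gamma$ is not empty. There is a polynomial $Q$ which does not take the value $Q(x)$ on $S$. If $x\notin\hat\gamma$, this follows from the definition of the hull. If $x\in\hat\gamma$, take $h$ from Lemma~\ref{onezero}, and use the Oka--Weil theorem to choose $Q$ with $|Q-h|<\frac12\min_S|h|$ on $\hat\gamma$. In either case $Q$ is not constant on $L$, and $A=\{z\in L:Q(z)=Q(x)\}$ is as required.
\end{proof}

\subsection*{C. The Arens--Royden theorem}
We use this theorem in the following form \cite[Ch.~III]{G}. If $X\subset\C^n$ is compact and polynomially convex, then every continuous function without zeros on $X$ can be written as $Pe^u$, with $P$ a polynomial and $u$ continuous on $X$.

\begin{lemma}\label{units}
Let $\gamma$ satisfy the winding condition.
\begin{itemize}
\item[(a)] If $h$ is holomorphic near $\hat\gamma$ and has no zeros on $\gamma$, then $\wind(h)\ge0$.
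\item[(b)] If $\phi$ is continuous and has no zeros on $\hat\gamma$, then $\wind(\phi)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), approximate $h$ by polynomials. For (b), write $\phi=Pe^u$ on $\hat\gamma$. Then $\wind(\phi)=\wind(P)\ge0$. The same applies to $1/\phi$, so $\wind(\phi)\le0$.
\end{proof}

\section{Proof of Theorem \ref{curves}}

Let $\gamma$ satisfy the winding condition. By (S), $\hat\gamma\setminus\gamma$ is an analytic curve. Its set $V$ of regular points is a Riemann surface which is open in $\hat\gamma$, and its set of singular points is countable. For each $x\in V$, use Lemma~\ref{onezero} to choose a function $h_x$ with a simple zero at $x$ and no other zero on $\hat\gamma$. Define
\[
m(x)=\wind(h_x).
\]
This is a nonnegative integer by Lemma~\ref{units}(a).

If a continuous function $\phi$ on $V$ has an isolated zero at $x$, let $\ind_x\phi$ be its winding number on the boundary of a small coordinate disk about $x$. We have the following argument principle.

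\begin{lemma}\label{argument}
Let $\phi$ be a continuous function on $\hat\gamma$ with only finitely many zeros $x_1,\dots,x_r$, all lying in $V$. Then
\[
\wind(\phi)=\sum_{i=1}^r m(x_i)\,\ind_{x_i}\phi .
\]
\end{lemma}

\begin{proof}
Put $k_i=\ind_{x_i}\phi$ and $\psi=\phi\prod_i h_{x_i}^{-k_i}$. Choose disjoint closed coordinate disks $D_i\subset V$ about the $x_i$. Away from the $x_i$, the function $\psi$ is continuous and nonzero on $\hat\gamma$, and its winding number on the boundary of each $D_i$ is zero. We can therefore redefine $\psi$ inside the disks so that it becomes continuous and nonzero on all of $\hat\gamma$. This does not change it on $\gamma$. By Lemma~\ref{units}(b),
\[
0=\wind(\psi)=\wind(\phi)-\sum_i k_i\,m(x_i).\qedhere
\]
\end{proof}

\begin{lemma}\label{constant}
The function $m$ is locally constant on $V$.
\end{lemma}

\begin{proof}
Fix $x\in V$. The function $h_x$ is injective on a coordinate disk about $x$, and is bounded away from zero on the rest of $\hat\gamma$. So for $y\in V$ near $x$, the function $h_x-h_x(y)$ has a simple zero at $y$ and no other zero on $\hat\gamma$. By Lemma~\ref{argument} and Rouch\'e's theorem,
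\[
m(y)=\wind(h_x-h_x(y))=\wind(h_x)=m(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Each irreducible component $V_j$ of $\hat\gamma\setminus\gamma$ meets $V$ in a connected set, on which $m$ has a constant value $n_j\ge0$. Let $T=\sum n_j[V_j]$, omitting the terms with $n_j=0$. This is a positive holomorphic $1$-chain in $\C^n\setminus\gamma$ with bounded support. We must show that it has finite mass and that $bT=[\gamma]$.

Let $u$ and $v$ be smooth real functions on $\C^n$, and put $\phi=u+iv$. Let $J$ be the Jacobian of $\phi|V$, so that $du\wedge dv$ is $J$ times the area form of $V$. Almost every $c\in\C$ is a regular value of $\phi|V$ and lies outside the null set $\phi(\hat\gamma\setminus V)$. For such $c$, the zeros of $\phi-c$ on $\hat\gamma$ form a compact discrete subset of $V$, and the index of each is the sign of $J$. Lemma~\ref{argument} gives
\begin{equation}\label{count}
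\sum_{x\in V,\ \phi(x)=c} m(x)\sgn J(x)=\wind(\phi-c)=\frac1{2\pi i}\int_\gamma\frac{d\phi}{\phi-c}.
\end{equation}
We integrate this with respect to area measure $da(c)$ over a disk $|c|<R$ that contains $\phi(\hat\gamma)$. For $|\zeta|<R$ we have $\int_{|c|<R}(\zeta-c)^{-1}da(c)=\pi\bar\zeta$. So, by Fubini's theorem, the right side of \eqref{count} has integral
\[
\frac1{2i}\int_\gamma\bar\phi\,d\phi=\int_\gamma u\,dv .
\]
Applying the area formula to the left side, we obtain
\begin{equation}\label{stokes}
\int_V m\,du\wedge dv=\int_\gamma u\,dv ,
\end{equation}
provided that $mJ$ is either nonnegative or integrable on $V$.

First let $\phi$ be a coordinate function $z_k=x_k+iy_k$. Then $mJ\ge0$, so \eqref{stokes} holds. Since $\sum_k dx_k\wedge dy_k$ restricts to the area form of $V$, the mass of $T$ is
\[
\sum_k\int_V m\,dx_k\wedge dy_k=\sum_k\int_\gamma x_k\,dy_k<\infty .
\]
For arbitrary $u$ and $v$ the Jacobian $J$ is bounded, so $mJ$ is now known to be integrable. Hence \eqref{stokes} always holds. Every smooth real $1$-form on $\C^n$ is a finite sum of forms $u\,dv$. Therefore $T(d\alpha)=\int_\gamma\alpha$ for all smooth $1$-forms $\alpha$; that is, $bT=[\gamma]$.

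If $\alpha$ is holomorphic, then $d\alpha$ has type $(2,0)$ and vanishes on $V$. This gives the moment condition.
\end{proof}

\begin{remark}
The winding functions $c\mapsto\wind(P-c)$ of polynomials, and the expression of the mass as a boundary integral, also occur in \cite[Proposition~1.6 and Lemma~2.2]{HL2}. What gives the full Stokes formula here is that \eqref{count} holds for nonholomorphic $\phi$.
\end{remark}

\section{Proof of Theorem \ref{slices}}

\begin{lemma}\label{polar}
Under the hypothesis of Theorem~\ref{slices}, $\int_M\dbar\psi=0$ for every smooth form $\psi$ of type $(p,p-2)$ on $\C^n$.
\end{lemma}

\begin{proof}
Fix a holomorphic $1$-form $\alpha$. For polynomials $f_j$ and $g_j$ put
\[
I(f_1,g_1;\dots;f_{p-1},g_{p-1})=\int_M\alpha\wedge df_1\wedge d\bar g_1\wedge\dots\wedge df_{p-1}\wedge d\bar g_{p-1}.
\]
Suppose first that $g_j=f_j$ for all $j$, and let $F=(f_1,\dots,f_{p-1})$. By integration over the fibres of $F|M$, the number $I$ is a constant times the integral over $\lambda\in\C^{p-1}$ of $\int_{M\cap F^{-1}(\lambda)}\alpha$. So $I=0$ in this case. Now $I$ is sesquilinear in each pair $(f_j,g_j)$, and a sesquilinear form that vanishes on the diagonal is zero. Applying this to one pair after another, we find that $I$ vanishes identically.

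Let $\psi=P\bar Q\,dz_{i_0}\wedge\dots\wedge dz_{i_{p-1}}\wedge d\bar z_{k_2}\wedge\dots\wedge d\bar z_{k_{p-1}}$, where $P$ and $Q$ are polynomials. Take $\alpha=P\,dz_{i_0}$, $f_j=z_{i_j}$, $g_1=Q$, and $g_j=z_{k_j}$ for $j\ge2$. Then $\int_M\dbar\psi=\pm I=0$. By the Weierstrass theorem, sums of such forms approximate any smooth $(p,p-2)$-form in the $C^1$ norm on a ball containing $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slices}]
Fix $x\in M$ and let $E=T_xM$. A complex basis of $E\cap iE$, together with a real basis of a complement of $E\cap iE$ in $E$, is linearly independent over $\C$. So after a complex linear change of coordinates,
\[
E=\C^a\times\R^{2s+1}\times\{0\},\qquad a+s=p-1 .
\]
Call the coordinates on the first two factors $z_1,\dots,z_a$ and $w_0,\dots,w_{2s}$. We have to show that $s=0$. If $s\ge1$, then
\[
\theta=\bigwedge_{j=1}^a(dz_j\wedge d\bar z_j)\wedge\bigwedge_{j=1}^{s+1}dw_j\wedge\bigwedge_{j=s+2}^{2s}d\bar w_j
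\]
is a constant form of type $(p,p-2)$, and $d\bar w_0\wedge\theta$ restricts to a volume form on $E$. Since $\operatorname{Im}w_0$ vanishes on $E$, there is a smooth real function $\rho$ near $x$ which vanishes on $M$ and has $d\rho(x)=d\operatorname{Im}w_0$. Thus $\dbar\rho(x)=\frac i2\,d\bar w_0$, and $\dbar\rho\wedge\theta$ is a nonzero top-degree form on $M$ near $x$. But for every smooth function $\chi$ supported near $x$, Lemma~\ref{polar} gives
\[
0=\int_M\dbar(\chi\rho\,\theta)=\int_M\chi\,\dbar\rho\wedge\theta ,
\]
because $\rho=0$ on $M$. This is a contradiction.
\end{proof}

\begin{remark}
The conclusion of Lemma~\ref{polar} is a moment condition of the kind considered in \cite{HL1}. The relation between such conditions and maximal complexity goes back to that paper.
\end{remark}

\section{Proofs of Theorems \ref{main} and \ref{support}}

We use the existence part of the Harvey--Lawson theorem \cite{HL1}: \emph{if $p\ge2$ and $M$ is maximally complex, then $M$ bounds a holomorphic $p$-chain.} It says nothing about the signs of the multiplicities. These are supplied by the next lemma.

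\begin{lemma}\label{positive}
Let $T=\sum n_j[V_j]$ be a holomorphic $p$-chain in $\C^n\setminus M$ with bounded support. If $T\cdot A\ge0$ for all admissible $A$, then no $n_j$ is negative.
\end{lemma}

\begin{proof}
Suppose that $n_k<0$. Let $W$ be the union of the $V_j$ with $n_j>0$, and choose $x\in V_k\setminus W$. By Lemma~\ref{separate}, some admissible $A$ passes through $x$ and misses $W$. Then $T\cdot A\le n_k\,\#(V_k,A)<0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ bounds a positive holomorphic $p$-chain, the linking condition follows from \eqref{link}.

Conversely, assume the linking condition. If $p=1$, Lemma~\ref{winding} and Theorem~\ref{curves} give the required chain, and maximal complexity is automatic. If $p\ge2$, the same two results show that the curve $M\cap F^{-1}(\lambda)$ satisfies the moment condition whenever $F:\C^n\to\C^{p-1}$ is a polynomial map and $\lambda$ is a regular value of $F|M$. By Sard's theorem and Theorem~\ref{slices}, $M$ is maximally complex. Hence $M$ bounds a holomorphic $p$-chain $T$, and $T$ is positive by \eqref{link} and Lemma~\ref{positive}.

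If $M$ also bounds $T'$, then $(T-T')\cdot A=0$ for all admissible $A$, by \eqref{link}. Lemma~\ref{positive}, applied to $T-T'$ and to $T'-T$, shows that $T=T'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{support}]
Write $T=\sum n_j[V_j]$ and $W=\bigcup V_j=\supp T\setminus M$. If $x\in W$, then \eqref{link} gives $\link(M,A)>0$ for every admissible $A$ through $x$. If $x\notin W$, Lemma~\ref{separate} gives an admissible $A$ through $x$ that misses $W$, and then $\link(M,A)=0$ by \eqref{link}.
\end{proof}

\begin{thebibliography}{HL3}

\bibitem[AW]{AW} H. Alexander and J. Wermer, Linking numbers and boundaries of varieties, \emph{Ann. of Math.} \textbf{151} (2000), 125--150.

\bibitem[AN]{AN} A. Andreotti and R. Narasimhan, A topological property of Runge pairs, \emph{Ann. of Math.} \textbf{76} (1962), 499--509.

\bibitem[D]{D} T.-C. Dinh, Sur la caract\'erisation du bord d'une cha\^{\i}ne holomorphe dans l'espace projectif, \emph{Bull. Soc. Math. France} \textbf{127} (1999), 519--539.

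\bibitem[DS]{DS} J. Duval and N. Sibony, Polynomial convexity, rational convexity, and currents, \emph{Duke Math. J.} \textbf{79} (1995), 487--513.

\bibitem[G]{G} T. W. Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem[HL1]{HL1} F. R. Harvey and H. B. Lawson, Jr., On boundaries of complex analytic varieties, I, \emph{Ann. of Math.} \textbf{102} (1975), 223--290.

\bibitem[HL2]{HL2} F. R. Harvey and H. B. Lawson, Jr., Remarks on the Alexander--Wermer theorem for curves, arXiv:math/0610611.

\bibitem[HL3]{HL3} F. R. Harvey and H. B. Lawson, Jr., Projective linking and boundaries of positive holomorphic chains in projective manifolds, Part II, arXiv:math/0608029.

\bibitem[H\"o]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

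\bibitem[L]{L} M. G. Lawrence, Polynomial hulls of rectifiable curves, \emph{Amer. J. Math.} \textbf{117} (1995), 405--417.

\bibitem[St]{St} G. Stolzenberg, Uniform approximation on smooth curves, \emph{Acta Math.} \textbf{115} (1966), 185--198.

\bibitem[Sto]{Sto} E. L. Stout, \emph{Polynomial Convexity}, Progress in Mathematics 261, Birkh\"auser, 2007.

\bibitem[W1]{W1} J. Wermer, The hull of a curve in $\C^n$, \emph{Ann. of Math.} \textbf{68} (1958), 550--561.

\bibitem[W2]{W2} J. Wermer, The argument principle and boundaries of analytic varieties, \emph{Oper. Theory Adv. Appl.} \textbf{127} (2001), 639--659.

\end{thebibliography}

\end{document}
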